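\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Homeo}{\operatorname{Homeo}_0(\T^2)}

\title{Unbounded mean motion and mixing on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a non-wandering torus homeomorphism, homotopic to the identity, with no periodic points and no annular power, is either topologically weakly mixing or an extension of an irrational rotation. When the deviations are bounded in exactly one direction, we obtain factors and mixing properties without any recurrence assumption.
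\end{abstract}

\section{Introduction}

Let $F:\R^2\to\R^2$ lift a homeomorphism $f$ of $\T^2=\R^2/\Z^2$ homotopic to the identity, and put $\varphi_n(z)=F^n(z)-z$. The rotation set $\rho(F)$ of Misiurewicz and Ziemian \cite{MZ} consists of the limits of $\varphi_{n_i}(z_i)/n_i$ with $n_i\to+\infty$. When $f$ has no periodic points, one looks for an analogue of Poincar\'e's classification of circle homeomorphisms. J\"ager \cite{J1} identified the dividing property, \emph{bounded mean motion}:
$$\sup_{n,z}|\varphi_n(z)-n\rho|<\infty\quad\text{for some }\rho\in\R^2 .$$
For conservative maps with a single, totally irrational rotation vector, it is equivalent to being semiconjugate to the corresponding translation. Two questions arise when it fails:
\begin{itemize}
\item[(I)] what kind of dynamics replaces the semiconjugacy?
\item[(II)] if the deviations are still bounded in one direction, is there still a one-dimensional factor?
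\end{itemize}

For minimal maps the answer to (I) is classical: there is a continuous eigenfunction, or the map is weakly mixing \cite{KR}. Kocsard \cite{K1} obtained mixing for minimal maps whose rotation set is a segment of irrational slope. For non-wandering maps without periodic points, the best general conclusions we know of are sensitive dependence \cite{J2} and transitivity \cite{Po,KT}.

Question (II) has been answered under recurrence assumptions. In a rational direction this was done by J\"ager and Tal \cite{JT}, and by Kocsard \cite{K2} for maps with small wandering domains. Kocsard and Pereira-Rodrigues \cite{KP} treated non-wandering maps in an arbitrary direction. Passeggi and Sambarino \cite{PS} dispensed with recurrence for the hypothetical counterexamples to the rational case of the Franks--Misiurewicz conjecture, a class now known to be empty \cite{FM,UB}. For the Dehn twist classes see \cite{CK}.

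In this article we start from the idea of \cite{PS}, and answer (I) for non-wandering maps and (II) for all maps.

\subsection{Precise results}

Denote by $\Homeo$ the set of homeomorphisms of $\T^2$ homotopic to the identity, and by $\pi:\R^2\to\T^2$ the projection. Given a unit vector $v$, let $\ell(z)=\langle z,v\rangle$. The map $f$ has \emph{bounded deviations in the direction} $v$ if there are $c\in\R$ and $C>0$ with
\begin{equation}\label{e.dev}
|\ell(\varphi_n(z))-nc|\le C\qquad\text{for all } z\in\R^2,\ n\in\Z .
\end{equation}
We call $v$ \emph{rational} if $\ell(\Z^2)$ is discrete. A direction satisfying \eqref{e.dev} is \emph{resonant} if $c\Z+\ell(\Z^2)$ is discrete. To have a resonant direction is the same as to have an \emph{annular} power.

For open sets $U,V\subset\T^2$ put $N(U,V)=\{n\in\Z: f^n(U)\cap V\ne\emptyset\}$. A set of integers is \emph{thick} if it contains arbitrarily long intervals of positive integers. The map is \emph{weakly mixing} if $f\times f$ is topologically transitive. If $h$ semiconjugates $f$ to a circle rotation, we say that $f$ is \emph{weakly mixing over} $h$ if $N(U_1,V_1)\cap N(U_2,V_2)$ contains a positive integer whenever $h(U_1)\cap h(U_2)$ and $h(V_1)\cap h(V_2)$ have non-empty interior.

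\begin{thm*}
Let $f\in\Homeo$ be non-wandering, with no periodic points and no annular power. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $f$ has bounded mean motion and is an extension of a minimal translation of $\T^2$.
\item[(ii)] $f$ has unbounded mean motion, is an extension of an irrational circle rotation, and is weakly mixing over this factor.
\item[(iii)] $f$ is weakly mixing.
\end{itemize}
\end{thm*}

The factors in (i) and (ii) are those of \cite{J1,JT,K2}. What is new is that no other obstruction to weak mixing exists. In the presence of a direction of bounded deviations we need no recurrence.

\begin{thm}\label{t.one}
Assume $f\in\Homeo$ has bounded deviations in a non-resonant direction $v$, and does not have bounded mean motion. Then there is a continuous function $H:\R^2\to\R$ with
$$H(F^n(z)+w)=H(z)+nc+\ell(w)\qquad(n\in\Z,\ w\in\Z^2).$$
Let $\Lambda\subset\T^2$ be the projection of the set of points at which $H$ is not locally constant.
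\begin{itemize}
\item[(a)] If $v$ is rational, $H$ induces a semiconjugacy $h$ to an irrational rotation, and $f$ is weakly mixing over $h$.
\item[(b)] If $v$ is not rational, $N(U,V)$ is thick for all open sets $U,V$ meeting $\Lambda$. It contains all large $n$ if $\rho(F)$ is not a point.
\item[(c)] If $f$ has no periodic points, $\Lambda$ is the non-wandering set $\Omega(f)$.
\end{itemize}
\end{thm}

Maps with bounded deviations and no circle factor are constructed in \cite[\S3]{K2}, so the last hypothesis cannot be dropped. The theorem says that all such examples have bounded mean motion. Part (a) also extends to non-fibred maps the transitivity theorem of J\"ager and Stark \cite{JS}.

It is proved in \cite{UB} that if $\rho(F)$ is a non-trivial segment without rational points, then \eqref{e.dev} holds in the normal direction. Such a map has no periodic points, so (b) and (c) remove minimality from Kocsard's mixing theorem.

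\begin{cor}
If $\rho(F)$ is a non-trivial segment of irrational slope without rational points, then $N(U,V)$ contains all large $n$ for all open sets $U,V$ meeting $\Omega(f)$. In particular, if $f$ is non-wandering then it is topologically mixing.
\end{cor}

\subsection{Strategy}

Besides Theorem \ref{t.one} we prove the following.

\begin{thm}\label{t.two}
Let $f\in\Homeo$ be non-wandering and without periodic points. If $f$ has bounded deviations in no rational direction, then it is weakly mixing.
\end{thm}

The main theorem follows. If $f$ has bounded mean motion and no annular power, its rotation vector is totally irrational. A non-wandering map with bounded mean motion and such a rotation vector is an extension of the corresponding translation \cite[Corollary 1.1]{K2}, which is (i). Otherwise Theorem \ref{t.one}(a) or Theorem \ref{t.two} applies. The cases are exclusive because a weakly mixing map has no rotation factor.

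The idea taken from \cite{PS} is this. When two circloids of an invariant family touch, a long continuum lying between them contains many translates of the pinch. The dynamics preserves the number of these translates, so the continuum cannot be stretched. We replace the pinch by any continuum that crosses the family, which we call a \emph{gate}, and prove that every gate is stretched as much as a whole fundamental domain, up to constants. Hence a point is never a gate, which gives the continuity of $H$. Moreover a stretched gate must cross every other gate, which gives the mixing. In Theorem \ref{t.two} the gates come from the orbit of a disc, and they replace the invariant measure in the eigenvalue argument of Keynes and Robertson \cite{KR}.

\section{Topological results}

Stretching will be measured by
$$\Delta_n=\sup_{z,z'\in\R^2}|\varphi_n(z)-\varphi_n(z')| .$$
The cocycle identity for $\varphi_n$ gives
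\begin{equation}\label{e.spread}
\Delta_{-n}=\Delta_n,\qquad |\Delta_{n+1}-\Delta_n|\le\Delta_1,\qquad \Delta_n\ge |n|\diam\rho(F).
\end{equation}
Integrating $\varphi_n$ against an invariant measure shows that $f$ has bounded mean motion if and only if $(\Delta_n)$ is bounded. If it is unbounded, then $\{n:\Delta_n\ge K\}$ is thick for every $K$.

The abelian group $G=\Z\times\Z^2$ acts on $\R^2$ by $(n,w)z=F^n(z)+w$. We identify $\Z^2$ with $\{0\}\times\Z^2$. We will use Brouwer's theorem in the following form \cite{Fa}: an orientation preserving plane homeomorphism with a non-wandering point has a fixed point.

In the rest of this section $v$ is a non-resonant direction satisfying \eqref{e.dev}. Put $\tau(n,w)=nc+\ell(w)$. Then $\tau(G)$ is dense in $\R$, and
$$|\ell(gz)-\ell(z)-\tau(g)|\le C\qquad (g\in G,\ z\in\R^2).$$
We regard $\ell$ as the height and $p(z)=\langle z,v^\perp\rangle$ as the horizontal coordinate, and we write $|X|=\diam p(X)$.

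Following the construction of circloids in \cite{J1}, let
$$D_r=\bigcup_{g\in G}g\big(\{\ell<r-\tau(g)\}\big),$$
and let $E_r$ be the component of $\R^2\setminus\cl D_r$ containing $\{\ell>r+C\}$. Each member of the union is connected and contains $\{\ell<r-C\}$. Therefore:
\begin{enumerate}
\item $D_r$ and $E_r$ are open and connected, with
$$\{\ell<r\}\subset D_r\subset\{\ell<r+C\},\qquad \{\ell>r+C\}\subset E_r\subset\{\ell>r\};$$
\item $D_r$ increases with $r$, $E_r$ decreases with $r$, and $D_r\cap E_r=\emptyset$;
\item $gD_r=D_{r+\tau(g)}$ and $gE_r=E_{r+\tau(g)}$.
\end{enumerate}
Define
$$H(z)=\sup\{r:z\in E_r\},$$
so that $H(gz)=H(z)+\tau(g)$. We do not yet know that $H$ is continuous. For $r<s$, the closed \emph{band} $B(r,s)=\R^2\setminus(D_r\cup E_s)$ satisfies
$$\{r<H<s\}\subset B(r,s)\subset\{r\le\ell\le s+C\}.$$
A \emph{gate for} $(r,s)$ is a continuum, possibly a point, which meets both $\cl D_r$ and $\cl E_s$. The section is devoted to the next estimate.

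\begin{prop}\label{p.gate}
If $X$ is a gate for some $(r,s)$ with $r<s$, there is $K$ such that
$$\Delta_n\le 4\diam F^n(X)+K\qquad\text{for all }n\in\Z.$$
\end{prop}

We need three lemmas. The first plays the role of the Hausdorff limit argument in \cite[Proposition 2.1]{PS}.

\begin{lemma}\label{l.tails}
For every $\delta>0$ there is $R$ with the following property. For all $r$, each point of $D_r$ is joined to $\{\ell<r\}$ by a path in $D_{r+\delta}$ of diameter at most $R$, and each point of $E_r$ is joined to $\{\ell>r+C\}$ by a path in $E_{r-\delta}$ of diameter at most $R$.
\end{lemma}

\begin{proof}
We treat $D_r$. Only properties (1)--(3) of this family are used, and the sets $E_{-r-C}$ have the same properties with respect to $-\ell$.

Suppose that for every $k$ some $a_k\in D_{r_k}$ violates the statement with $R=4k$. Follow a path in $D_{r_k}$ from $a_k$ to $\{\ell<r_k\}$ until it first reaches distance $k$ from $a_k$, and call this piece $L_k$. Then
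\begin{itemize}
\item[$(*)$] no point of $L_k$ is joined to $\{\ell<r_k\}$ by a path in $D_{r_k+\delta}$ of diameter at most $2k$.
\end{itemize}
In particular $L_k\subset\{r_k\le\ell\le r_k+C\}$, so $|L_k|\to\infty$. After an integer translation, which changes $r_k$ accordingly, $L_k$ has a point in $[0,1]^2$ lying over the midpoint of $p(L_k)$. Then $(r_k)$ is bounded, and we may assume $r_k\to r$.

Let $L$ be the set of accumulation points of sequences $z_k\in L_k$. It is a closed subset of $\{r\le \ell\le r+C\}$, and $L\subset\cl D_{r+\delta/3}$. Also $L\cap D_{r+2\delta/3}=\emptyset$. Indeed, a neighbourhood of any point of $D_{r+2\delta/3}$ is joined to $\{\ell<r-1\}$ within a bounded part of $D_{r+2\delta/3}$, so by $(*)$ it misses $L_k$ for large $k$.

Any path from $\{\ell<r-1\}$ to $\{\ell>r+C+1\}$ meets $L_k$ for all large $k$, and hence meets $L$. So the component $Q$ of $\R^2\setminus L$ containing $\{\ell>r+C\}$ lies in $\{\ell\ge r-1\}$. The connected set $D_{r+2\delta/3}$ misses $L$ and is not contained in $Q$. Hence it misses $Q$, and so does its closure.

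Choose $g\in G$ with $0<\tau(g)<\delta/3$. Then $gL\subset\cl D_{r+2\delta/3}$, so $Q$ misses $gL$. Both $Q$ and $gQ$ contain all sufficiently high points, whence $Q\subset gQ$. By induction
$$Q\subset g^kQ\subset\{\ell\ge r-1+k\tau(g)-C\}$$
for every $k\geq1$, which is absurd.
\end{proof}

For continua $X,Z\subset\R^2$ define, in the spirit of \cite{PS},
$$\nu(X,Z)=\#\{w\in\Z^2: Z\cap(X+w)\neq\emptyset\}.$$
This number has an upper bound depending only on the diameters of $X$ and $Z$. Since $F$ commutes with integer translations,
\begin{equation}\label{e.nu}
\nu(F^n(X),F^n(Z))=\nu(X,Z).
\end{equation}

\begin{lemma}\label{l.count}
For every $\delta>0$ there are $R_1,R_2>0$ such that, for every $t$, every gate $X$ for $(t-3\delta,t+3\delta)$ and every continuum $Z\subset B(t-\delta,t+\delta)$,
$$|Z|\le |X|+R_1+R_2\,\nu(X,Z).$$
\end{lemma}

\begin{proof}
Take $R$ from Lemma \ref{l.tails}, and let $w\in\Z^2$ satisfy $|\ell(w)|\le\delta$. Then $X+w$ is a gate for $(t-2\delta,t+2\delta)$. We claim that $Z$ meets $X+w$ whenever $p(Z)$ contains the closed $(R+2)$-neighbourhood of $p(X+w)$.

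Otherwise, the $\eta$-neighbourhood of $X+w$ misses $Z$ for some $0<\eta<1$. It contains a path from a point of $D_{t-2\delta}$ to a point of $E_{t+2\delta}$. Prolong this path at both ends by the paths of Lemma \ref{l.tails}, and then by rays in the directions $-v$ and $v$. The added pieces lie in $D_{t-\delta}\cup E_{t+\delta}$. We obtain a curve which misses $Z$, along which $\ell$ goes from $-\infty$ to $+\infty$, and whose $p$-projection stays within $R+1$ of $p(X+w)$. It separates the leftmost points of $Z$ from the rightmost ones. This contradiction proves the claim.

There is $R_2$ such that $\{p(w):w\in\Z^2,\ |\ell(w)|\le\delta\}$ meets every open interval of length $R_2$. This is clear for rational $v$, and follows from the minimality of irrational rotations otherwise. The hypothesis of the claim holds when $p(w)$ lies in a certain interval of length $|Z|-|X|-2R-4$, if this number is positive. So the lemma holds with $R_1=2R+4+R_2$.
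\end{proof}

\begin{lemma}\label{l.long}
If $r<H(z)<s$ and $d>0$, there is a continuum $Z\subset B(r,s)$ containing $z$ with $d\le\diam Z\le 2d$.
\end{lemma}

\begin{proof}
Let $Z$ be the component of $z$ in the intersection of $B(r,s)$ with the closed disc of centre $z$ and radius $d$. If $Z$ does not reach the boundary circle, there is a Jordan curve $\gamma$ which surrounds $z$ and misses $B(r,s)$. It lies in one of the disjoint open sets $D_r$, $E_s$.

The set $E_r$ is connected, unbounded and contains $z$, so it meets $\gamma$. Thus $\gamma\not\subset D_r$, and so $\gamma\subset E_s$. The connected unbounded set $\cl D_s$ then misses the closed disc bounded by $\gamma$, and this disc lies in $E_s$. This contradicts $H(z)<s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.gate}]
Write $(r,s)=(t-3\delta,t+3\delta)$ and $B=B(t-\delta,t+\delta)$, and fix $x\in X$. Since $B$ has bounded height, we can fix $d$ such that every continuum $Z\subset B$ with $\diam Z\ge d$ has $|Z|>|X|+R_1$. Let $N$ bound $\nu(X,Z)$ for all continua $Z$ of diameter at most $2d$.

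Suppose first that $|H(z)-t|<\delta$, and let $Z\subset B$ be given by Lemma \ref{l.long}. By Lemma \ref{l.count}, $Z$ meets some translate $X+w$. The same lemma applies to $F^n(X)$ and $F^n(Z)$, with $t+nc$ in place of $t$. By \eqref{e.nu} it gives
$$|F^n(Z)|\le|F^n(X)|+R_1+R_2N .$$
The connected set $Z\cup(X+w)$ contains $z$ and $x+w$, and $\varphi_n(x+w)=\varphi_n(x)$. Consequently
\begin{equation}\label{e.comp}
|p(\varphi_n(z)-\varphi_n(x))|\le 2|F^n(X)|+K_1,
\end{equation}
where $K_1=R_1+R_2N+2d+\diam X$.

By non-resonance there is $m$ such that $\{\tau(j,w):|j|\le m,\ w\in\Z^2\}$ meets every open interval of length $2\delta$. For an arbitrary $z$ we can thus choose $g=(j,w)$ with $|j|\le m$ and $|H(gz)-t|<\delta$. Since
$$\varphi_n(gz)-\varphi_n(z)=\varphi_j(F^n(z))-\varphi_j(z),$$
inequality \eqref{e.comp} holds for all $z$ with $K_1+m\Delta_1$ in place of $K_1$. Together with \eqref{e.dev}, this proves the proposition.
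\end{proof}

\section{Proof of Theorem \ref{t.one}}

Now $(\Delta_n)$ is unbounded, so by Proposition \ref{p.gate} no point is a gate. That is,
$$\cl D_r\cap\cl E_s=\emptyset\qquad\text{whenever }r<s.$$
As $\cl E_s$ is connected, it follows that $\cl E_s\subset E_r$. Hence $\{H\ge s\}=\bigcap_{r<s}\cl E_r$ is closed, while $\{H>r\}=\bigcup_{s>r}E_s$ is open. So $H$ is continuous. The mixing statements come from the next result.

\begin{prop}\label{p.mix}
Let $\tilde U,\tilde V\subset\R^2$ be open and connected. Let $a$ and $b$ be interior points of $H(\tilde U)$ and $H(\tilde V)$ respectively. There are $\varepsilon,K>0$ such that $n\in N(\pi(\tilde U),\pi(\tilde V))$ whenever
$$\Delta_n\ge K\qquad\text{and}\qquad \operatorname{dist}(a+nc-b,\ell(\Z^2))<\varepsilon .$$
\end{prop}

\begin{proof}
A continuum $X$ is a gate for $(r,s)$ as soon as $\min_XH<r<s<\max_XH$. Indeed, it has a point in $E_s\subset E_r$ and a point outside $E_r$, so it meets $\partial E_r\subset\cl D_r$.

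Choose $\delta>0$ and a path $Y\subset\tilde V$ with $H(Y)\supset[b-4\delta,b+4\delta]$. Choose a path $X\subset\tilde U$ such that $H(X)$ is a non-trivial interval in $(a-\delta/2,a+\delta/2)$. Then $Y$ is a gate for $(b-3\delta,b+3\delta)$, and $X$ is also a gate.

Put $\varepsilon=\delta/2$. If $|a+nc+\ell(w)-b|<\varepsilon$, the continuum $Z=F^n(X)+w$ lies in $B(b-\delta,b+\delta)$. If moreover $\Delta_n$ is large enough, Proposition \ref{p.gate} gives $|Z|>|Y|+R_1$. By Lemma \ref{l.count}, $Z$ meets an integer translate of $Y$.
\end{proof}

We prove (a). Here $\ell(\Z^2)=\lambda\Z$ with $c/\lambda$ irrational. So $H/\lambda$ induces a semiconjugacy $h:\T^2\to\R/\Z$ to the rotation by $c/\lambda$. Let $U_1,U_2,V_1,V_2$ be as in the definition of weak mixing over $h$. Each of them is a countable union of discs, and the images under $H$ of the lifts of these discs are intervals. Avoiding countably many end-points, we find lifted discs over $U_1$ and $U_2$ whose images have a common interior point $a$. In the same way we find $b$ for $V_1$ and $V_2$. The first condition of Proposition \ref{p.mix} holds on a thick set, and the second on a set with bounded gaps. So some $n>0$ satisfies both conditions for both pairs.

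For (b), the second condition always holds because $\ell(\Z^2)$ is dense. An open set meeting $\Lambda$ contains a disc on whose lifts $H$ is not constant. Thus $N(U,V)\supset\{n:\Delta_n\ge K\}$ for some $K$, and \eqref{e.spread} gives both assertions.

For (c), parts (a) and (b) show that $\Lambda\subset\Omega(f)$. Suppose $\pi(z)\in\Omega(f)\setminus\Lambda$, and let $D$ be a disc around $z$ on which $H$ is constant. Every $g\in G$ with $gD\cap D\ne\emptyset$ lies in $\ker\tau$, and there are such elements $g=(n,w)$ with $n\neq0$. By non-resonance $v$ cannot be rational. Hence $\ker\tau\cap\Z^2=\{0\}$, and $\ker\tau$ is generated by a single element $g_0=(q,w_0)$ with $q\ne0$. The point $z$ is then non-wandering for $g_0$. By Brouwer's theorem $g_0$ has a fixed point, so $f$ has a periodic point. \qed

\section{Proof of Theorem \ref{t.two}}

Throughout this section $f$ satisfies the hypotheses of Theorem \ref{t.two}. In particular $(\Delta_n)$ is unbounded. A \emph{disc} in $\T^2$ is the projection of a round disc of radius less than $1/2$.

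\begin{lemma}\label{l.loop}
Let $\gamma$ be an essential simple loop, $\tilde\gamma\subset\R^2$ a lift of it, and $\ell$ a non-zero linear form vanishing on the class of $\gamma$. Then $\sup_{n\ge0}\diam\ell(F^n(\tilde\gamma))=\infty$.
\end{lemma}

\begin{proof}
The closed region between $\tilde\gamma$ and the next lift projects onto $\T^2$. Its image under $F^n$ is the region between $F^n(\tilde\gamma)$ and a fixed translate of it. If the supremum were finite, the oscillation of $\ell\circ\varphi_n$ would be bounded uniformly in $n$. Integrating against an invariant measure would give \eqref{e.dev} in a rational direction.
\end{proof}

Given a disc $U$ with lift $\tilde U$, let $S(U)$ be the subgroup of $G$ generated by $\{g: g\tilde U\cap\tilde U\ne\emptyset\}$. The set
$$O(U)=\bigcup_{g\in S(U)}g\tilde U$$
is a component of $\bigcup_{g\in G}g\tilde U$, and its stabilizer is $S(U)$. The next lemma is a known fact of strictly toral dynamics \cite{KT,JT}, and we include the argument.

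\begin{lemma}\label{l.rank}
For every disc $U$, the group $S(U)\cap\Z^2$ has rank two.
\end{lemma}

\begin{proof}
As $f$ is non-wandering, $S(U)$ contains some $(q,w)$ with $q>0$. If $S(U)\cap\Z^2$ is trivial, then $S(U)$ is cyclic, and the points of $\tilde U$ are non-wandering for its generator. Brouwer's theorem then gives a periodic point of $f$.

If the rank is one, $\pi(O(U))$ contains an essential simple loop $\gamma$, whose class generates $S(U)\cap\Z^2$. So $O(U)$ contains one lift $\tilde\gamma$ and misses all the others. Hence a non-zero linear form vanishing on the class of $\gamma$ is bounded on $O(U)$. Since $F^{qn}(\tilde\gamma)+nw\subset O(U)$ for all $n$, this contradicts Lemma \ref{l.loop}.
\end{proof}

The orbit of a disc therefore provides gates, and we get the counterparts of Lemma \ref{l.count} and Proposition \ref{p.gate}.

\begin{lemma}\label{l.grid}
For every disc $U$ there is a positive integer $J=J(U)$ such that:
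\begin{itemize}
\item[(1)] every connected set in $\R^2$ of diameter greater than $J$ meets $\pi^{-1}(f^j(U))$ for some $|j|\le J$;
\item[(2)] $\Delta_n\le J\,(1+\diam F^n(\tilde U))$ for all $n\in\Z$.
\end{itemize}
Moreover, $N(U,V)$ has bounded gaps for all non-empty open sets $U,V$.
\end{lemma}

\begin{proof}
The connected open set $O(U)$ is invariant under two independent translations. So it contains a closed curve $P$ which winds around the square $[0,1]^2$. This curve lies in a finite connected union of sets $g\tilde U$. A connected set of large diameter meeting the square must meet $P$, and (1) follows by translation.

The set $F^n([0,1]^2)$ lies in the convex hull of $F^n(P)$. For $g=(j,w)$ we have $\diam F^n(g\tilde U)\le\diam F^n(\tilde U)+\Delta_j$. Since $\Delta_n\le\diam F^n([0,1]^2)+\sqrt2$, we get (2).

Finally, the union of finitely many iterates of $U$ contains an essential loop $\gamma$. The union of finitely many iterates of $V$ contains a loop $\gamma'$ whose class is independent of that of $\gamma$. Then $f^n(\gamma)$ meets $\gamma'$ for every $n$, which gives the last assertion.
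\end{proof}

Write $\|x\|_{\T}$ for the distance from $x\in\R$ to $\Z$.

\begin{prop}\label{p.eigen}
If $f$ is not weakly mixing, there is $\theta\in\R\setminus\Z$ with the following property. For every $\varepsilon>0$ there is a disc $D$ such that $\|n\theta\|_{\T}<\varepsilon$ for all $n\in N(D,D)$.
\end{prop}

\begin{proof}
All the sets $N(U,V)$ have bounded gaps. If all of them were also thick, $f$ would be weakly mixing. So we can fix discs $U,V$ and $q\ge1$ such that $N(U,V)$ contains no $q$ consecutive positive integers.

By \eqref{e.spread} there are intervals $I_k$ of positive integers with $\#I_k\to\infty$ and $\min_{n\in I_k}\Delta_n\to\infty$. The limit of the averages over $I_k$ along a non-principal ultrafilter is a shift invariant mean $\mathfrak m$ on $\ell^\infty(\Z)$. Let $\mathcal H$ be the complex Hilbert space obtained from $\ell^\infty(\Z)$ and the form $\mathfrak m(\phi\bar\psi)$. The shift induces a unitary operator $T$ on $\mathcal H$.

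For a non-empty open set $D\subset\T^2$, let $e_D\in\mathcal H$ be the indicator function of $N(U,D)$, and put $m(D)=\|e_D\|^2$. Then $e_{f(D)}=Te_D$, and
\begin{equation}\label{e.nest}
\|e_D-e_{D'}\|^2=m(D)-m(D')\qquad\text{if }D'\subset D .
\end{equation}

The essential point is that $m_*=\inf_Dm(D)$ is positive. To see this, let $D$ be any disc and let $J=J(U)$. By Lemma \ref{l.grid}(2) applied to $D$, we have $\diam F^{-n}(\tilde D)>J$ for all $n\in I_k$ once $k$ is large. By Lemma \ref{l.grid}(1) applied to $U$, the set $N(U,D)$ then meets $[n-J,n+J]$. Thus $m(D)\ge 1/(2J+1)$, however small $D$ is.

The map $f$ is transitive, and $m$ is monotone and invariant. So every non-empty open set contains discs on which $m$ is arbitrarily close to $m_*$. Choose discs $V\supset D_1\supset D_2\supset\cdots$ with $m(D_k)\le m_*+k^{-2}$. By \eqref{e.nest}, $e_{D_k}$ converges to a vector $e$ with $\|e\|^2=m_*$ and $\|e-e_{D_k}\|\le1/k$.

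If $n\in N(D_k,D_k)$, put $D'=D_k\cap f^n(D_k)$. By \eqref{e.nest}, both $e_{D_k}$ and $T^ne_{D_k}$ are within $1/k$ of $e_{D'}$. Hence
\begin{equation}\label{e.ap}
\|T^ne-e\|\le 4/k\qquad\text{for all }n\in N(D_k,D_k).
\end{equation}
These sets of integers have bounded gaps, so the orbit of $e$ is relatively compact. By the spectral theorem, $e$ lies in the closed span of the eigenvectors of $T$.

We claim that $Te\ne e$. Otherwise $\|T^je_{D_k}-e_{D_k}\|^2\le4k^{-2}$ for all $j$. Since $D_k\subset V$, the intersection of the sets $N(U,D_k)+j$, $0\le j<q$, contains no large integer, and so has mean zero. This gives $m_*\le m(D_k)\le4qk^{-2}$ for every $k$, contradicting $m_*>0$.

So there is a unit eigenvector $\xi$, with eigenvalue $\exp(2\pi i\theta)\ne1$, such that $\langle e,\xi\rangle\neq0$. By \eqref{e.ap},
$$|\exp(2\pi in\theta)-1|\,|\langle e,\xi\rangle|\le4/k\qquad\text{for all }n\in N(D_k,D_k).$$
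It remains to take $D=D_k$ with $k$ large.
\end{proof}

We can now conclude. Suppose $f$ is not weakly mixing, and take $\theta$ from Proposition \ref{p.eigen}. Fix $0<\varepsilon<\|\theta\|_{\T}/6$ and the corresponding disc $D$. Consider the symmetric set
$$\mathcal R=\{(n,w,k)\in G\times\Z:\ (F^n(\tilde D)+w)\cap\tilde D\neq\emptyset,\ |n\theta-k|<\varepsilon\}.$$
By the choice of $D$, its projection to $G$ is the whole generating set of $S(D)$. By Lemma \ref{l.rank}, the group generated by $\mathcal R$ contains elements $(0,w_1,k_1)$ and $(0,w_2,k_2)$ with $w_1,w_2$ independent. Hence it contains an element $(0,w,0)$ with $w\ne0$.

Write $(0,w,0)$ as a sum of elements $(n_i,w_i',k_i')$ of $\mathcal R$. The numbers $n_i\theta-k_i'$ lie in $(-\varepsilon,\varepsilon)$ and add up to zero. We can order them so that all partial sums lie in $(-\varepsilon,\varepsilon)$: choose a non-positive term when the current sum is non-negative, and a positive term otherwise. Let $g_0=0,g_1,\dots,g_r=(0,w)$ be the corresponding partial sums in $G$. Since $G$ is abelian, consecutive sets $g_j\tilde D$ intersect. They form a chain from $\tilde D$ to $\tilde D+w$. Therefore the open set
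$$W=\bigcup_{\|n\theta\|_{\T}<\varepsilon}f^n(D)$$
contains a non-contractible loop, and so an essential simple loop $\gamma$.

If $f^n(W)$ meets $W$, then $\|n\theta\|_{\T}<3\varepsilon$. This cannot hold for two consecutive values of $n$, because $\|\theta\|_{\T}>6\varepsilon$. So every $f^n(\gamma)$ misses $\gamma$ or misses $f(\gamma)$. Each lift of $f^n(\gamma)$ then lies between two consecutive lifts of one of these two fixed loops. This contradicts Lemma \ref{l.loop}, and proves Theorem \ref{t.two}. \qed

\end{document}
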